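# General Berezinian Solution of the Fermionic Constrained Supersymmetric KP Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the constrained Manin–Radul hierarchies $SKP_{\frac r2,\frac m2}$ with a fermionic Lax operator. The result holds for all odd $r$ and all $m$, and includes all bosonic flows and all modified fermionic flows. Formal solutions correspond one-to-one to $(r+m)\times(r+m)$ matrix series, and the super-tau function of each is an explicit Berezinian. For every $r$ this includes solutions that lie on no finite Darboux–Bäcklund orbit of the free Lax operator. We also find the exact action of a Darboux–Bäcklund step on the fermionic flows, which corrects the known Wronskian solutions for $m>1$, and we construct binary transformations of an arbitrary solution.

## Introduction

The Manin–Radul supersymmetric KP hierarchy [1] is well understood as long as no constraint is imposed. Its Cauchy problem is solved by factorization on a super Grassmannian [2, 3], its tau functions are Berezinians [4], and its elementary and binary Darboux–Bäcklund (DB) transformations are known [5].

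This theory does not cover the reductions $SKP_{\frac r2,\frac m2}$ with a *fermionic* Lax operator, because the Manin–Radul odd flows destroy the constraint. Aratyn, Nissimov and Pacheva [6, 7] replaced these flows by modified, nonlocal ones. In [7] they obtained Wronskian-type Berezinian solutions by iterating DB transformations, and left binary transformations as an open problem. Nissimov and Pacheva [8] placed the modified flows in a superloop algebra of symmetries, and extended the Berezinian formulas to orbits containing adjoint DB steps. To our knowledge, these finite orbits are the most general solutions found so far.

Our main result, Proposition 2, is a Berezinian formula for *every* solution. It rests on the fact that the modified flows become linear once $m$ components are added to the Grassmannian. Proposition 6 shows that the formula reaches solutions which no finite sequence of direct, adjoint or binary DB steps produces from the free operator.

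Our second result concerns the DB transformations themselves. According to [7], a DB step preserves the modified flows for all $m$. We show that it reverses their sign on all eigenfunction pairs but one. We give a counterexample for $m=3$ and repair the formulas of [7]. We then construct binary transformations that do preserve all flows, and determine which solutions they generate from the vacuum.

The tools are adapted from earlier work. Factorization is due to Sato and, in the super case, to [2, 3]. Bosonic constrained KP hierarchies have Grassmannian and multi-component descriptions [9, 10]. The convergence argument follows [11], and dressing by means of a Sylvester equation goes back to [12].

## Background on Constrained Supersymmetric KP Hierarchies

Fix an odd $r\ge1$, an integer $m\ge1$ and parities $p_1,\dots,p_m$. In [7], $m$ is odd and the parities alternate; we need neither restriction.

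Let $\Lambda$ be a finite-dimensional complex Grassmann algebra. Superfields belong to the ring $R$ of formal series over $\Lambda$ in the even variables $t_1=x,t_2,\dots$ and the odd variables $\theta,\theta_1,\theta_2,\dots$. We give $t_l$, $\theta$, $\theta_k$ the weights $2l$, $1$, $r(2k-1)$. The vector fields

$$D=\partial_\theta+\theta\partial,\qquad \partial_l=\frac{\partial}{\partial t_l},\qquad \mathcal D_k=\frac{\partial}{\partial\theta_k}-\sum_{l\ge1}\theta_l\,\partial_{r(k+l-1)}\tag{1}$$

are homogeneous, and $\{\mathcal D_k,\mathcal D_l\}=-2\partial_{r(k+l-1)}$.

A hat denotes the parity involution, applied entrywise to matrices. Thus $D\circ f=(Df)+\hat fD$, which gives

$$D^{-1}(D\Omega)D^{-1}=\Omega D^{-1}-D^{-1}\hat\Omega .\tag{2}$$

For a differential operator $P$ we define $\Psi\cdot P$ by $(D^{-1}\Psi P)_-=D^{-1}(\Psi\cdot P)$. Equivalently, $\Psi\cdot P=(-1)^{|\Psi||P|}P^*(\Psi)$. A supermatrix has parity $n$ if its $(\alpha,\beta)$ entry has parity $|\alpha|+|\beta|+n$. Matrices are multiplied in the ordinary way.

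The constraint on the even dressing operator $S=1+S_1D^{-1}+\cdots$ is

$$L=SD^rS^{-1}=L_++\Phi D^{-1}\Psi .\tag{3}$$

Here $\Phi$ is a row and $\Psi$ a column of length $m$, with $|\Phi_a|=|\Psi_a|=p_a$.

The modified flows involve $\Phi^{(j)}=L^j(\Phi)$ and $\Psi^{(i)}_a=(-1)^{ip_a}(L^i)^*(\Psi_a)$, which contain integrations. We make these explicit through $m\times m$ potentials $\Omega^{(i,j)}$. Starting from $\Phi^{(0)}=\Phi$ and $\Psi^{(0)}=\Psi$, we set

$$\begin{aligned}
D\Omega^{(i,j)}&=\Psi^{(i)}\Phi^{(j)},\\
\Phi^{(j+1)}&=L_+(\Phi^{(j)})+\Phi\,\Omega^{(0,j)},\\
\Psi^{(i+1)}&=\Psi^{(i)}\cdot L_+-\hat\Omega^{(i,0)}\Psi,\\
\Omega^{(i+1,j)}&=\Omega^{(i,j+1)}-(D^{-1}\Psi^{(i)}L_+)_+(\Phi^{(j)})-\Omega^{(i,0)}\Omega^{(0,j)} .
\end{aligned}\tag{4}$$

The integration constants in $\Omega^{(0,j)}$ are free, subject to parity, and they determine everything else. For $i>0$ the first equation follows by applying $D$ to the last.

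We also introduce signs $\sigma_a=\pm1$, which will be needed for DB transformations. With $\sum'$ denoting the sum over $i+j=2k-2$, put

$$\eta=\mathrm{diag}\big((-1)^{p_a}\sigma_a\big),\qquad N_k={\sum}'\,\hat\Phi^{(j)}\eta D^{-1}\Psi^{(i)},\qquad P_l=(S\partial^lS^{-1})_+ .\tag{5}$$

The bosonic flows are

$$\begin{gathered}
\partial_lS=P_lS-S\partial^l,\qquad \partial_l\Phi=P_l(\Phi),\qquad \partial_l\Psi=-\Psi\cdot P_l,\\
\partial_l\Omega^{(0,n)}=(D^{-1}\Psi P_l)_+(\Phi^{(n)}),
\end{gathered}\tag{6}$$

and the fermionic flows are

$$\begin{aligned}
\mathcal D_kS&=-N_kS,\\
\mathcal D_k\Phi&=\hat\Phi^{(2k-1)}\eta-{\sum}'\hat\Phi^{(j)}\eta\,\Omega^{(i,0)},\\
\mathcal D_k\Psi&=\eta\Psi^{(2k-1)}+{\sum}'\Omega^{(0,j)}\eta\,\Psi^{(i)},\\
\mathcal D_k\Omega^{(0,n)}&=\hat\Omega^{(0,n+2k-1)}\eta-\eta\,\Omega^{(2k-1,n)}-{\sum}'\hat\Omega^{(0,j)}\eta\,\Omega^{(i,n)} .
\end{aligned}\tag{7}$$

A *solution* is a set of superfields obeying (3), (4), (6) and (7).

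When all $\sigma_a=1$, we have $N_k=(L^{2k-1})_--X^{(2k-1)}$ in the notation of [7]. The first three equations of (7) are then the modified flows of [7, Proposition 1], with the signs for fermionic pairs given in [8, Eqs. (25)–(28)].

The equations for $\Omega$ fix the time dependence of the integration constants. The one in (6) is the squared eigenfunction potential rule [6, Eq. (2.24)]. The one in (7) is left implicit in [6, 7], and we take it as part of the definition. It makes $\mathcal D_k$ act on $L^n(\Phi)$ by the Leibniz rule, as (12) below shows.

The super-tau function is defined by $S_1=-D\ln\tau$. The equations for $S$ then give

$$\mathcal Res\,(S\partial^lS^{-1})=\partial_lD\ln\tau,\qquad \mathcal Res\,N_k=\mathcal D_kD\ln\tau .\tag{8}$$

## Linearization of the Modified Fermionic Flows

Let $H$ be the left $R$-module of pairs $(X,y)$, where $X$ is a super-pseudo-differential operator and $y\in R((\zeta^{-1}))^m$ is a row. The symbol $\zeta$ commutes with all coefficients.

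We regard elements of $H$ as row vectors in the basis $z^n:=D^n$ and $e_a\zeta^n$, $n\in\mathbb Z$. These basis vectors have parities $n$ and $p_a+n+1$, and degrees $n$ and $rn$, respectively. The parts with $n\ge0$ and $n<0$ are $H_+$ and $H_-$.

Three numerical matrices act on $H$ from the right:

$$(X,y)Z=(XD,0),\qquad (X,y)\Xi=(0,y\zeta),\qquad \mathcal A=Z^r+\Xi .$$

With derivatives and hats acting on coefficients, and $\eta$ acting on $y$, define

$$\nabla v=Dv+\hat vZ,\qquad \nabla_lv=\partial_lv+vZ^{2l},\qquad \nabla'_kv=\mathcal D_kv-\hat v\,\eta\,\Xi^{2k-1}.\tag{9}$$

On $X$, the map $\nabla$ is left composition with $D$. Differential operators act on $H$ through $\nabla$. All three maps commute with $\mathcal A$. Moreover, $\nabla_l$ commutes with $\nabla$, and $\nabla'_k$ anticommutes with $\nabla$ because $Z\Xi=\Xi Z=0$.

A graded complement $W$ of $H_-$ is the row space of a unique matrix $(1,w)$. Here $w$ is an even supermatrix with rows in $H_+$ and columns in $H_-$.

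**Proposition 1.** *Solutions correspond one-to-one to graded complements $W$ of $H_-$ that are stable under $\mathcal A$, $\nabla$, $\nabla_l$ and $\nabla'_k$. The module $W$ is spanned by the vectors $\nabla^n\psi$ and the rows of $\chi_i$, where*

$$\psi=\Big(S,\ \sum_{j\ge0}\Phi^{(j)}\zeta^{-j-1}\Big),\qquad \chi_i=\Big(D^{-1}\Psi^{(i)}S,\ \zeta^i+\sum_{j\ge0}\Omega^{(i,j)}\zeta^{-j-1}\Big).\tag{10}$$

*Proof.* An element of $W$ is determined by its $(+)$ part. Suppose that $W$ is stable under $\nabla$ and $\mathcal A$. Let $\psi$ and $\chi_i$ be the elements with $(+)$ parts $z^0$ and $\zeta^i1_m$. Their coefficients define $S$, $\Phi^{(j)}$ and $\Omega^{(i,j)}$.

The $(+)$ part of $\nabla\chi_i$ is a multiple of $z^0$, and we call the coefficient $\Psi^{(i)}$. Comparing $(+)$ parts gives

$$\begin{gathered}
\nabla\chi_i=\Psi^{(i)}\psi,\qquad \psi\mathcal A=L_+\psi+\Phi\chi_0,\\
\chi_i\mathcal A=\chi_{i+1}+\Omega^{(i,0)}\chi_0+(D^{-1}\Psi^{(i)}L_+)_+\psi .
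\end{gathered}\tag{11}$$

The first relation yields the form (10) of $\chi_i$ and the first equation of (4). By (2), the components of the other two relations are (3) and the rest of (4).

Conversely, (3) and (4) imply (11). The vectors $\nabla^n\psi$ and $\chi_i$ have unitriangular $(+)$ parts. They therefore span a complement of $H_-$, which is stable under $\nabla$ and $\mathcal A$.

Such a $W$ is generated by $\psi$ and $\chi_0$ under $\nabla$ and $\mathcal A$. So it is stable under $\nabla_l$ and $\nabla'_k$ exactly when it contains the images of these generators. Comparing $(+)$ parts, this means

$$\begin{aligned}
\nabla_l\psi&=P_l\psi,&\nabla_l\chi_0&=(D^{-1}\Psi P_l)_+\psi,\\
\nabla'_k\psi&=-{\sum}'\hat\Phi^{(j)}\eta\chi_i,\qquad&\nabla'_k\chi_0&=-\eta\chi_{2k-1}-{\sum}'\hat\Omega^{(0,j)}\eta\chi_i .
\end{aligned}\tag{12}$$

The two components of the relations for $\chi_0$ are the equations for $\Psi$ and for $\Omega^{(0,n)}$ in (6) and (7). For the fermionic equation of $\Psi$ one uses (2) in the form

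$$D^{-1}\hat\Psi\hat\Phi^{(j)}D^{-1}=D^{-1}\Omega^{(0,j)}-\hat\Omega^{(0,j)}D^{-1}.$$

The relations for $\psi$ consist of the equations for $S$ and $\Phi$, together with equations for $\Phi^{(n)}$, $n\ge1$.

It remains to show that these last equations follow from the others. Fix a flow. By (6) and (7), the difference of the two sides of its relation for $\psi$ is $\rho=(0,\sum\rho_j\zeta^{-j-1})$, with $\rho_0=0$. Applying $\nabla_l$ or $\nabla'_k$ to the second relation of (11) gives $\rho\mathcal A\mp L_+\rho\in W$. This vector also lies in $H_-$, so it vanishes. Hence $\rho_{j+1}=\pm L_+(\rho_j)$ and $\rho=0$. ∎

To treat all conditions together, adjoin an odd constant $\epsilon$. Each condition then says that $W$ is stable under a map $v\mapsto\delta v+vM$, with $\delta$ an even derivation and $M_{+-}=0$. In terms of $w$ this is the Riccati equation

$$\delta w=M^+w-wM_{--},\qquad M^+:=M_{++}+wM_{-+},\tag{13}$$

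for the pairs

$$(\delta,M)=(0,\mathcal A),\quad(\epsilon D,\epsilon Z),\quad(\partial_l,Z^{2l}),\quad\Big(\epsilon\mathcal D_k,\ -\epsilon\eta\,\Xi^{2k-1}-\epsilon\sum_l\theta_l\mathcal A^{2(k+l-1)}\Big).\tag{14}$$

We have added powers of $\mathcal A$ to the last matrix. This does not change (13), since $W$ is $\mathcal A$-stable. With this addition, the system $\delta E=-EM$ for the last three pairs has the solution

$$E=e^{-\xi(Z^2)}(1-\theta Z)(1+\Theta),\qquad \xi(y)=\sum_lt_ly^l,\qquad \Theta=\sum_k\theta_k\,\eta\,\Xi^{2k-1}.\tag{15}$$

On the first component this follows by differentiation. On the second, the last matrix in (14) equals $-(1-\Theta)\epsilon\eta\,\Xi^{2k-1}$, and $\Theta^2=0$.

The matrix $E$ commutes with $\mathcal A$ and has $E_{+-}=0$. Its $(\alpha,\beta)$ entry has weight $\deg\beta-\deg\alpha$.

## Berezinian Formula for the General Solution

Write $z^{s+rn}=z^s\zeta^n$ for $0\le s<r$. This identifies $H$ with $R((\zeta^{-1}))^{r+m}$ and $\mathcal A$ with $\zeta$. The free data of a solution will be an arbitrary series

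$$g(\zeta)=1+\sum_{n\ge1}g_n\zeta^{-n},\tag{16}$$

where $g_n$ is a supermatrix of parity $n$ over $\Lambda$, indexed by $z^0,\dots,z^{r-1},e_1,\dots,e_m$. From $g$ we form the constant matrix $w_0$, whose block $w_0^{ij}$ has rows $\zeta^i$ and columns $\zeta^{-j-1}$:

$$\sum_{i,j\ge0}w_0^{ij}\,\nu^{-i-1}\zeta^{-j-1}=\frac{g(\nu)^{-1}g(\zeta)-1}{\nu-\zeta}.\tag{17}$$

**Proposition 2 (general solution).**

*(a) For every series (16), the matrix*

$$w=Y^{-1}w_0E_{--},\qquad Y=E_{++}+w_0E_{-+},\tag{18}$$

*defines a solution. Every solution arises from exactly one $g$.*

*(b) Its super-tau function is*

$$\tau=\Big[\mathrm{Ber}\big(1+w_0E_{-+}E_{++}^{-1}\big)\Big]^{-1}.\tag{19}$$

*(c) Let $S,\Phi,\Psi$ be any series in $x,\theta$ that obey (3), and choose the values of $\Omega^{(0,j)}$ at the origin. Exactly one solution has these Cauchy data. The rows of its $g$ are the values at the origin of $(D^sS^{-1})_+\psi$, $0\le s<r$, and of $\chi_0$.*

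The fields are read off from (10). Row $z^0$ of $w$ contains the coefficients of $S$ and the $\Phi^{(j)}$, and the entry $(e_a,z^{-1})$ is $\hat\Psi_a$.

*Proof.* Modulo any fixed weight, $E$ is a band matrix and $E_{-+}$ has finitely many nonzero entries. All products below are therefore defined and associative. The matrix $Y$ equals $1$ at the origin, so a geometric series inverts it.

*Constant data.* Consider an $\mathcal A$-stable graded complement of $H_-$ over $\Lambda$. Its $r+m$ basis vectors with $(+)$ parts $z^s$ and $e_a$ form a series (16). The complement is spanned by the rows of $\zeta^ig$, $i\ge0$, since their $(+)$ parts are unitriangular. Conversely, for any $g$ these rows span such a complement.

The block row with $(+)$ part $\zeta^i$ is $(\zeta^ig^{-1})_+\,g$. Multiplying by $\nu^{-i-1}$ and summing gives (17). So (17) is a bijection from the series $g$ onto the constant solutions of (13) for the pair $(0,\mathcal A)$.

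*Existence.* Formula (18) states that $(1,w_0)E=Y(1,w)$. Applying $\delta$ gives

$$-Y(1,w)M=\delta Y\,(1,w)+Y(0,\delta w).$$

The $(+)$ part is $\delta Y=-YM^+$, and the $(-)$ part is then (13). The row space of $(1,w)$ is $\mathcal A$-stable because $E$ commutes with $\mathcal A$.

*Uniqueness.* Let two solutions of (13) agree at the origin. Suppose that their difference has lowest weight $n\ge1$, and let $u$ be its part of weight $n$. The right-hand sides of (13) differ only in weights $\ge n$. The fields (1) are homogeneous and lower the weight, so all of them annihilate $u$. Thus $u$ is constant, which is a contradiction. Together with Proposition 1, this proves (a).

*The tau function.* Put $G=YE_{++}^{-1}=1+w_0E_{-+}E_{++}^{-1}$. Column $\beta$ of $G-1$ has weight greater than $\deg\beta$. Hence $\mathrm{Ber}\,G$ is well defined: modulo any fixed weight, it is the Berezinian of a finite principal block.

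From $\delta Y=-YM^+$ and $\delta E_{++}=-E_{++}M_{++}$ we obtain

$$G^{-1}\delta G=-E_{++}\,wM_{-+}\,E_{++}^{-1},\qquad \delta\ln\mathrm{Ber}\,G=-\mathrm{str}(wM_{-+}).$$

For $M=\epsilon Z$, the only nonzero entry of $M_{-+}$ is at $(z^{-1},z^0)$. The right-hand side is then $-S_1\epsilon=\epsilon S_1$. Thus $D\ln\mathrm{Ber}\,G=S_1$, which is (b).

*Cauchy data.* The first half of the proof of Proposition 1 holds over $\Lambda[[x,\theta]]$. It turns the data into a matrix obeying (13) for the first two pairs in (14). The value of this matrix at the origin defines $g$. Its rows are as stated, because $(D^sS^{-1})_+\psi$ has $(+)$ part $z^s$.

Apply the uniqueness argument with $D$ alone. It shows that (18) restricts to the given data at $t_2=t_3=\dots=0$, $\theta_k=0$. This proves (c). ∎

**Remark.** The equations (6) for $S,\Phi,\Psi$ form a closed evolution system. By (c), every formal solution of this system is the restriction of some solution (18) to $\theta_k=0$. This statement does not depend on our convention for the integration constants.

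**Corollary.** *Suppose that $g$ converges for large $|\zeta|$, and keep finitely many of the $t_l$ and $\theta_k$ nonzero. Then $\tau$ and all entries of $w$ extend meromorphically to all complex values of these $t_l$.*

*Proof.* By (17) and Cauchy's estimates, $w_0^{ij}=O(\varrho_0^{\,i+j})$ for some $\varrho_0$. Multiply the $(\alpha,\beta)$ entry of every matrix by $\varrho^{\deg\beta-\deg\alpha}$, with $\varrho$ large. This conjugation makes $w_0$ trace class on $\ell^2$. The matrices $E^{\pm1}$ remain bounded and entire in $t$, since they multiply by entire functions of $\zeta$.

So $G-1$ is an entire trace class function with coefficients in a finite-dimensional Grassmann algebra, and $G=1$ at the origin. The analytic Fredholm theorem shows that $G^{-1}$ and the inverses of its two diagonal parity blocks are meromorphic. Hence so are $\mathrm{Ber}\,G=\det(G_{00}-G_{01}G_{11}^{-1}G_{10})/\det G_{11}$, its reciprocal, and $w=E_{++}^{-1}G^{-1}w_0E_{--}$. ∎

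**Remark.** For $r>1$, the $\mathcal D_k$ supply square roots only of the flows $\partial_{rn}$. The same proof supplies square roots of all $\partial_n$. Introduce odd times $\vartheta_n$ of weight $2n-1$, and replace $E$ by $(1+\sum\vartheta_nZ^{2n-1})E$. Put $\mathcal Q_n=\partial/\partial\vartheta_n+\sum_l\vartheta_l\partial_{n+l-1}$, so that $\{\mathcal Q_k,\mathcal Q_l\}=2\partial_{k+l-1}$.

Then $\delta E=-EM$ also holds for $\delta=\epsilon\mathcal Q_n$ and $M=-\epsilon(Z^{2n-1}-2\theta Z^{2n})$. Row $z^0$ of (13) gives $\mathcal Q_nS=(SQ\partial^{n-1}S^{-1})_-S$, where $Q=\partial_\theta-\theta\partial$. These flows are among the additional symmetries of the unconstrained hierarchy [13]. They preserve (3) without modification, and (19) integrates them too.

## Darboux–Bäcklund Transformations

Let $\Phi_a$ be bosonic and invertible, and put $T=\Phi_aD\Phi_a^{-1}$. The DB step of [7] is

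$$\begin{gathered}
\tilde S=TSD^{-1},\qquad \tilde\tau=\Phi_a/\tau,\qquad \tilde\Phi_a=T(\Phi^{(1)}_a),\qquad \tilde\Psi_a=\Phi_a^{-1},\\
\tilde\Phi_b=T(\Phi_b),\qquad \tilde\Psi_b=-\hat\Omega^{(0,0)}_{ba}\Phi_a^{-1}\qquad(b\ne a).
\end{gathered}\tag{20}$$

**Proposition 3.** *The step (20) maps a solution with signs $\sigma$ to a solution with $\tilde\sigma_a=\sigma_a$ and $\tilde\sigma_b=-\sigma_b$ for $b\ne a$.*

*Proof.* Let $U$ multiply $X$ on the right by $D^{-1}$, multiply $y_a$ by $\zeta$, and fix the other $y_b$. It commutes with $\mathcal A$ and with the maps (9). So $WU$ is stable under the same maps, *with the same* $\eta$.

Since $\Phi_a$ is invertible, the coordinate $z^0$ on $W$ can be exchanged for $e_a\zeta^{-1}$. Therefore $WU$ is a complement of $H_-$. Its generators are

$$\tilde\psi=(T\psi)U,\qquad \tilde\chi_{0,a}=\Phi_a^{-1}\psi U,\qquad \tilde\chi_{0,b}=\big(\chi_{0,b}-\Omega^{(0,0)}_{ba}\Phi_a^{-1}\psi\big)U .$$

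Their components give (20). The module $WU$ is graded for the parities $\tilde p_a=p_a$ and $\tilde p_b=p_b+1$. Since $\eta_b=(-1)^{p_b}\sigma_b$ is unchanged, $\sigma_b$ changes sign. ∎

This is the constrained counterpart of the reversal of odd times found in [5]. A related sign change for additional symmetries is noted in [14].

Now perform $n$ steps, $n_b$ of them with the pair $b$, starting from $S=1$, $\Psi=0$. By Proposition 3, the Wronskian Berezinians of [7] obey the flows with all $\sigma_b=1$ if the initial eigenfunctions satisfy

$$\partial_l\Phi_b=\partial^l\Phi_b,\qquad \mathcal D_k\Phi_b=-(-1)^{n-n_b}D^{r(2k-1)}\Phi_b .\tag{21}$$

The factor $(-1)^{n-n_b}$ is missing in [7]. It equals $1$ when $m=1$, and after each complete cycle through the $m$ pairs. Otherwise one must replace $\theta_k$ by $-\theta_k$ in some of the initial eigenfunctions.

**Remark.** A direct calculation confirms that the correction is necessary. Take $r=1$, $m=3$ and

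$$\Phi_1=1+\exp\sum_l(t_l+\theta\theta_l),\qquad \Phi_2=\theta-\theta_1 .$$

Both satisfy $\mathcal D_k\Phi_b=-D^{2k-1}\Phi_b$. Two steps give $L=TDT^{-1}$, where $T$ is now the monic second-order operator annihilating $\Phi_1$ and $\Phi_2$.

The operator $\mathcal D_1T-TD$ also annihilates both, so it equals $PT$ with $P$ differential. Then $(\mathcal D_1T)T^{-1}=L+P$. The left-hand side has negative order, so it equals $L_-$. Hence $\mathcal D_1L=+\{L_-,L\}$, whereas the first flow of [7] is $\mathcal D_1L=-\{L_-,L\}$.

Both equations can hold only if $\mathcal D_1L=0$, and then $\partial_xL=0$. But $\mathcal Res\,L=\partial_x\ln\tau$ has body $-\partial_x\ln(1+e^{\sum t_l})$, which depends on $x$.

We turn to binary transformations. Choose constant supermatrices with a finite auxiliary graded index set of size $N$:

- $A,A'$, odd, of size $N\times N$;
- $\Gamma_0$, even and invertible, of size $N\times N$;
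- $b$, even, of size $(r+m)\times N$;
- $c$, odd, of size $N\times(r+m)$.

We require

$$\Gamma_0A-A'\Gamma_0=cb ,\tag{22}$$

which determines $A$ from the other matrices. For a solution with series $g$, define the block column $B_0$ and the block row $C_0$ by

$$\sum_iB_0^i\,\nu^{-i-1}=g(\nu)^{-1}b(\nu-A)^{-1},\qquad \sum_jC_0^j\,\zeta^{-j-1}=(\zeta-A')^{-1}c\,g(\zeta).$$

Then put

$$B=Y^{-1}B_0,\qquad C=C_0(E_{--}-E_{-+}w),\qquad \Gamma=\Gamma_0-C_0E_{-+}Y^{-1}B_0 .\tag{23}$$

Let $\varphi$ be row $z^0$ of $B$, and let $\hat\varphi^*$ be column $z^{-1}$ of $C$.

**Proposition 4.** *The matrix $\tilde w=w-B\Gamma^{-1}C$ is a solution with the same parities and signs. Its series is $\tilde g=\gamma g$, where $\gamma=1-b\,\Gamma_0^{-1}(\zeta-A')^{-1}c$. Moreover,*

$$\tilde S=\big(1-\varphi\,\Gamma^{-1}D^{-1}\varphi^*\big)S,\qquad D\Gamma=\varphi^*\varphi,\qquad \tilde\tau=\tau\,\frac{\mathrm{Ber}\,\Gamma_0}{\mathrm{Ber}\,\Gamma}.\tag{24}$$

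*Proof.* Equation (22) gives $\Gamma_0^{-1}cb\,\Gamma_0^{-1}=A\Gamma_0^{-1}-\Gamma_0^{-1}A'$, and hence

$$\big(1+b(\nu-A)^{-1}\Gamma_0^{-1}c\big)\gamma(\zeta)=1-(\nu-\zeta)\,b(\nu-A)^{-1}\Gamma_0^{-1}(\zeta-A')^{-1}c .$$

Setting $\nu=\zeta$ shows that the first factor is $\gamma(\nu)^{-1}$. By (17), the series $\gamma g$ therefore has $\tilde w_0=w_0-B_0\Gamma_0^{-1}C_0$, and so $\tilde Y=Y-B_0\Gamma_0^{-1}C_0E_{-+}$.

Using $C_0E_{-+}B=\Gamma_0-\Gamma$, we find

$$\tilde Y(w-B\Gamma^{-1}C)=w_0E_{--}-B_0\Gamma_0^{-1}(C_0E_{-+}w+C)=\tilde w_0E_{--}.$$

Thus $\tilde w$ is the solution (18) for $\gamma g$. The formula for $\tilde\tau$ follows from (19) and the identity $\mathrm{Ber}(1-UV)=\mathrm{Ber}(1-VU)$.

Differentiating (23) by means of $\delta E=-EM$, $\delta Y=-YM^+$ and (13) gives

$$\delta\Gamma=CM_{-+}B,\qquad \delta(0,C)+(0,C)M=CM_{-+}(1,w).$$

For $M=\epsilon Z$ these read $D\Gamma=\varphi^*\varphi$ and $\nabla(0,C)=\varphi^*\psi$. The operator component of $C$ is therefore $D^{-1}\varphi^*S$, and row $z^0$ of $\tilde w$ gives $\tilde S$. ∎

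## Super-Soliton Solutions

Applied to the vacuum $g=1$, Proposition 4 gives Gram-type Berezinians of finite size.

**Proposition 5.** *A solution is a binary transform of the vacuum if and only if $q(\zeta^2)g(\zeta)$ is a polynomial for some monic complex polynomial $q$. Every solution is a coefficientwise limit of such solutions.*

*Proof.* A power $q$ of the characteristic polynomial of the body of $A'^2$ annihilates $A'^2$. Hence $q(\zeta^2)\gamma$ is a polynomial.

Conversely, let $q$ have degree $d$. The $g_n$, $n\ge1$, then obey the linear recurrence with characteristic polynomial $q(\zeta^2)$. Let $A'$ be its block companion matrix, with the parities of the $j$-th block shifted by $j$ for $0\le j<2d$. Let $c$ be the block column with entries $g_1,\dots,g_{2d}$, and take $b=-(1,0,\dots,0)$ and $\Gamma_0=1$. These matrices have the required parities, and $\gamma=g$.

Finally, each Taylor coefficient in (18) and (19) depends on finitely many $g_n$. Every truncation of $g$ satisfies the criterion, with $q$ a monomial. ∎

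For the vacuum, $B=E_{++}^{-1}B_0$ and $C=C_0E_{--}$. We also have

$$\mathcal A_{++}B=BA,\qquad C_0\mathcal A_{--}=A'C_0,\qquad C_0\mathcal A_{-+}B_0=cb .$$

The $(-+)$ block of $E\mathcal A=\mathcal AE$ then propagates (22) to all times:

$$\Gamma A-A'\Gamma=K:=C\mathcal A_{-+}B .\tag{25}$$

This gives multi-solitons in closed form. Let $\kappa$ and $\kappa'$ be direct sums of odd blocks $\begin{pmatrix}0&1\\k&0\end{pmatrix}$ with complex entries $k$, and put $A=\kappa^r$, $A'=\kappa'^{\,r}$. Then $A^2=\mathrm{diag}(\lambda_j)$ and $A'^2=\mathrm{diag}(\mu_i)$. Assume $\lambda_j\ne\mu_i$ for all $i,j$.

For each $r$-th root of unity $\omega$, choose a constant even row $\beta_\omega$ and a constant odd column $\beta'_\omega$. Choose also the rows $u_0$ of $b$ and the columns $v_0$ of $c$ that belong to $e_1,\dots,e_m$. By (15), row $z^s$ of $B$ is $D^s\varphi$, column $z^{-j-1}$ of $C$ is $c_j$, and $u_0,v_0$ evolve into $u,v$, where

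$$\begin{aligned}
\varphi&=\sum_{\omega}(\beta_\omega+\theta\beta_\omega\,\omega\kappa)\,e^{\xi(\omega^2\kappa^2)},&
u&=u_0-\sum_k\theta_k\,\eta\,u_0A^{2k-1},\\
c_j&=\sum_\omega(\omega\kappa')^je^{-\xi(\omega^2\kappa'^2)}(\beta'_\omega-\omega\kappa'\beta'_\omega\theta),\qquad&
v&=v_0+\sum_kA'^{\,2k-1}v_0\,\eta\,\theta_k .
\end{aligned}\tag{26}$$

Equation (25) is equivalent to $\Gamma A^2-A'^2\Gamma=KA+A'K$. Hence

$$K=\sum_{s=0}^{r-1}c_{r-1-s}\,D^s\varphi+vu,\qquad \Gamma_{ij}=\frac{(KA+A'K)_{ij}}{\lambda_j-\mu_i}.\tag{27}$$

If $\Gamma$ is invertible at the origin, the solution is, up to a constant factor in $\tau$,

$$\tau=\frac1{\mathrm{Ber}\,\Gamma},\qquad \Phi=-\varphi\,\Gamma^{-1}v,\qquad \Psi=-\hat u\,\hat\Gamma^{-1}\hat c_0 .\tag{28}$$

As a check, take $r=m=1$, $p_1=0$ and one block, and set all odd quantities to zero. Then $\tau=(f+\mu h)/(f+\lambda h)$, where $f$ is a constant multiple of $e^{\xi(\lambda)-\xi(\mu)}$ and $h$ is a constant. Up to a constant factor, this is the function $\tau^{(2)}$ of [7] for two exponentials.

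Finally, we show that finite constructions based on the free operator do not exhaust Proposition 2. Let $p_1=0$ and take the Cauchy data $\Phi_1=\Psi_1=1$, with all other pairs zero and

$$L=D-2\theta+D^{-1}\quad(r=1),\qquad L=D^r+D^{-1}\quad(r\ge3).\tag{29}$$

An odd operator $D+f_0+b_1D^{-1}+\cdots$ has the form $SDS^{-1}$ if and only if $Df_0+2b_1=0$ [1]. This condition holds for $L$ when $r=1$. For $r\ge3$ it holds for the root $D(1+\partial^{-(r+1)/2})^{1/r}$. So the data (29) satisfy (3), and Proposition 2 evolves them under all flows.

**Proposition 6.** *No finite sequence of direct, adjoint or binary DB transformations maps $D^r$ to the solution with Cauchy data (29).*

*Proof.* At the initial time $L^2=\ell(\partial)$, where $\ell(y)=y-y^{-1}$ for $r=1$ and $\ell(y)=y^r+2y^{(r-1)/2}+y^{-1}$ for $r\ge3$.

The negative part of each transformation operator is a finite sum of terms $fD^{-1}h$. By (2), products retain this property. A finite sequence would therefore give an operator $T$, with invertible leading coefficient, such that

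$$\ell(\partial)\,T=T\partial^r,\qquad T_-=\sum_{i=1}^nf_iD^{-1}h_i .$$

For $X=\sum D^ja_j$, let $[X]=\sum\bar a_jz^j\in\mathbb C((z^{-1}))$, where $\bar a_j$ is the body of $a_j$ at the origin. Then $[\ell(\partial)X]=\ell(z^2)[X]$ and $[Xh]=[X]\bar h$.

Since $(T\partial^{rp})_-=\sum_if_iD^{-1}(h_i\cdot\partial^{rp})$, the negative parts of $\ell(z^2)^p[T]$, $p\ge0$, all lie in the finite-dimensional span $V$ of the $[f_iD^{-1}]$. So for some nonzero polynomial $q$, the series $P=q(\ell(z^2))[T]$ is a nonzero polynomial in $z$.

The negative parts of $\ell(z^2)^pP$ also lie in $V$. But they are Laurent polynomials whose pole orders at $z=0$ grow without bound. This contradicts $\dim V<\infty$. ∎

**Outlook.** The results above concern formal series and the convergent class of the Corollary. Smooth non-analytic Cauchy data remain to be treated, as do reality conditions on $g$ that would make (28) regular. The shifts $U$ of Proposition 3 generate a lattice $\mathbb Z^m$ commuting with all the maps (9). This lattice is a natural starting point for the supersymmetric Toda systems asked for in [7].
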